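\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumitem}
\theoremstyle{definition} \newtheorem{lemma}{Lemma}
\theoremstyle{definition} \newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark} \newtheorem*{notation}{Notation}
\theoremstyle{remark} \newtheorem*{remark}{Remark}
\title{Singular Sets without a Lavrentiev Gap: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Gratwick's theorem that every compact Lebesgue null subset of the line is the singular set of the unique minimizer of a variational problem with no Lavrentiev gap, the Lagrangian being smooth, strictly convex, and bounded below by a given superlinearity. Our Lagrangian is given by an explicit formula in terms of the minimizer. Minimality follows from the chain rule and Fubini's theorem, and the absence of a gap from dominated convergence.
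\end{abstract}
\maketitle

\section{Introduction}
Let $a<b$, and let $L = L(x,y,p) \in C^{\infty}(\mathbb{R}^3)$. We are concerned with minimizers of
\begin{equation}
\label{problem}
\mathscr{L}(v) = \int_a^b L(x, v(x), v'(x))\, dx
\end{equation}
among absolutely continuous functions $v \colon [a,b] \to \mathbb{R}$ with given values at $a$ and $b$. When $L$ is superlinear in $p$ and $L_{pp}>0$, the classical theorems of~\citet{Tonelli} say that minimizers exist, and that each has a continuous derivative with values in $[-\infty,\infty]$. The points at which this derivative is infinite form the {\it singular set}, which is therefore closed and Lebesgue null.

\citet{Ball-Mizel} showed that singular points do occur, and realized every closed null set as a singular set using a Lagrangian independent of $x$. A superlinear lower bound uniform in $y$ is not possible in such an example, since it would make minimizers Lipschitz~\citep{Clarke-Vinter}. Allowing dependence on $x$, \citet{Davie} realized every closed null set with a superlinear Lagrangian. His argument forces the singularities by means of the phenomenon of~\citet{Lavrentiev}: the infimum of $\mathscr{L}$ over smooth competitors is strictly larger than the minimum. \citet{Gratwick} then proved that such a gap is not needed, whatever the set and whatever the growth. His result is the following.

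\begin{theorem}
\label{main}
Suppose that $E \subseteq [a,b]$ is a closed set of Lebesgue measure zero, and that $\omega \in C^{\infty}(\mathbb{R})$ is a strictly convex function with $\omega \geq \omega(0) = 0$ and $\lim_{|p| \to \infty}\omega(p)/|p| = \infty$.

Then one can find a Lagrangian $L \in C^{\infty}(\mathbb{R}^3)$, which is strictly convex in $p$ and satisfies $L(x,y,p) \geq \omega(p)$ everywhere, and an absolutely continuous function $u \colon [a,b] \to \mathbb{R}$, with these properties:
\begin{itemize}
\item $u$ is the only minimizer of~\eqref{problem} for the boundary values $u(a)$, $u(b)$;
\item $u$ has singular set $E$; and
\item $u$ is the uniform limit of functions $u_k \in C^{\infty}([a,b])$ which have the same boundary values as $u$ and satisfy $\mathscr{L}(u_k) \to \mathscr{L}(u)$.
\end{itemize}
\end{theorem}

The proof in~\citep{Gratwick}, which is the only one known to us, adapts the calibration method that~\citet{CKOPW} developed for universal singular sets. It extends $u'$ to a slope field on the plane, and builds a potential to match this field by infinitely many corrections on nested unions of rectangles. A Lusin property of the potential is then needed to integrate it along competitors, and the energies of the $u_k$ are estimated scale by scale.

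We replace all of these steps by the single formula~\eqref{P}. It comes from evaluating a null Lagrangian on the extrapolations $u + t(v-u)$ of a competitor $v$, and averaging over $t \in [2,3]$. There is no inductive construction, and the only quantitative demand on $u$ is the integrability of one function of $u'$. Apart from basic integration theory we use just the Hardy--Littlewood maximal theorem in $L^2(\mathbb{R})$.

Some ingredients are borrowed. From~\citep{CKOPW} we take the idea of adding to $\omega$ a smoothed corner which, for bounded $p$, vanishes near the singularities. From~\citep{Gratwick} we take the idea of fixing $u'$ first, as a limit of smooth functions which also supply the $u_k$. The averaging amounts to mollification at a scale proportional to the distance from a curve, a device familiar from the extension of~\citet{Beurling-Ahlfors}. No result of these papers is assumed.

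From now on $[a,b]$, $E$, and $\omega$ are as in Theorem~\ref{main}. Note that $\omega$ and $\omega'$ are non-negative and increasing on $[0,\infty)$, and that $\omega'(p) \geq \omega(p)/p \to \infty$ as $p \to \infty$.

\begin{notation}
Smooth means real-valued and of class $C^{\infty}$. We write $\mathrm{AC}(a,b)$ for the absolutely continuous functions on $[a,b]$ and $\lambda$ for Lebesgue measure, and put $0 \cdot \infty = 0$ and $\omega'(\infty) = \infty$. For $z \in \mathrm{AC}(\alpha,\beta)$ the substitution formula
\begin{equation}
\label{subst}
\int_{\alpha}^{\beta} f(z(x))\, z'(x)\, dx = \int_{z(\alpha)}^{z(\beta)} f(s)\, ds
\end{equation}
holds for all continuous $f \colon \mathbb{R} \to \mathbb{R}$, and, when $z$ is increasing, for all Borel $f \colon \mathbb{R} \to [0,\infty]$. The maximal function of $f \in L^1_{\mathrm{loc}}(\mathbb{R})$ is
$$
Mf(s) = \sup_{r \neq 0} \frac{1}{r} \int_s^{s+r} |f|.
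$$
The theorem of~\citet{Hardy-Littlewood} (see also~\citep[Chapter~I, Theorem~1]{Stein}) states that $Mf \in L^2(\mathbb{R})$ whenever $f \in L^2(\mathbb{R})$.
\end{notation}

\section{Calibration}
By~\eqref{subst}, the integral of $g(v)v'$ depends only on the boundary values of $v$. To calibrate $u$ against $\omega$ we shall want $g(u)$ to be a multiple of $\omega'(u')$, so $g$ will be infinite on $u(E)$, and no smooth Lagrangian can lie above $g(y)p$. However, if $v$ has the boundary values of $u$, then so does $v_t = u + t(v-u)$, and we may use $g(v_t)v_t'$ instead. This has two advantages. Averaging in $t$ mollifies $g$ wherever $v \neq u$. And for $t \geq 2$ the derivative $v_t'$ is negative wherever $v'$ is much smaller than $u'$, so after taking positive parts nothing is left for bounded slopes near $E$.

Fix a smooth function $\rho \colon \mathbb{R} \to [0,2]$ with support in $[2,3]$ and integral $1$. Fix also a smooth, convex, non-decreasing function $\gamma \colon \mathbb{R} \to \mathbb{R}$ such that
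\begin{equation}
\label{gamma}
\gamma(s) \geq \max\{0,s\} \ \text{for all $s$, with equality when $|s| \geq 1$};
\end{equation}
the convolution of $\max\{0,s\}$ with an even non-negative mollifier supported in $[-1,1]$ will do.

\begin{lemma}
\label{calibration}
Let $\phi \colon \mathbb{R} \to [2,\infty]$ be locally integrable, and smooth off $E$, and let $u(x) = \int_a^x \phi$. Let $g \colon \mathbb{R} \to [0,\infty]$ be continuous, locally square integrable, smooth off $u(E)$, and constant outside a bounded set. For $x \in \mathbb{R} \setminus E$ and $y,p \in \mathbb{R}$ define
\begin{equation}
\label{P}
P(x,y,p) = \int_2^3 g\big(u(x) + t(y - u(x))\big)\, \gamma\big(\phi(x) + t(p - \phi(x))\big)\, \rho(t)\, dt.
\end{equation}
Then
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item $P$ is non-negative and smooth on $(\mathbb{R} \setminus E) \times \mathbb{R}^2$, and convex in $p$; \label{Psmooth}
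\item $P(x,u(x),\phi(x)) = g(u(x))\phi(x)$, and $P(x,y,p) = 0$ if $p \leq \phi(x)/4$; \label{Pvalues}
\item $\int_a^b P(x,v,v')\, dx \geq \int_a^b P(x,u,u')\, dx$ for all $v \in \mathrm{AC}(a,b)$ with the same boundary values as $u$; and \label{Pmin}
\item there is $m \in L^1(a,b)$ such that $P(x,y,p) \leq m(x)$ whenever $x \in [a,b] \setminus E$, $y \in \mathbb{R}$, and $p \leq 2\phi(x)$. \label{Pbound}
\end{enumerate}
\end{lemma}
\begin{proof}
We check smoothness near a point $(x_0,y_0,p_0)$ with $x_0 \notin E$. Suppose first that $y_0 = u(x_0)$. Since $u$ is strictly increasing, $y_0$ lies outside the compact set $u(E)$, so $g$ is smooth on a neighbourhood of $y_0$. For $(x,y)$ close to $(x_0,y_0)$ the argument of $g$ in~\eqref{P} stays in this neighbourhood for all $t \in [2,3]$, so the integrand is smooth, and hence so is $P$. If instead $y_0 \neq u(x_0)$, then for $(x,y)$ close to $(x_0,y_0)$ an affine change of variable gives
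$$
P(x,y,p) = \int_{\mathbb{R}} g(s)\, \frac{\gamma\big(\phi(x) + \tau(p - \phi(x))\big)\rho(\tau)}{|y - u(x)|}\, ds, \quad \text{where } \tau = \frac{s - u(x)}{y - u(x)}.
$$
The factor multiplying $g(s)$ is smooth in $(x,y,p,s)$ and vanishes for $s$ outside a fixed bounded interval. As $g$ is locally integrable, we may differentiate under the integral sign any number of times. Non-negativity and convexity are inherited from $\gamma$, which completes~\ref{Psmooth}.

The first part of~\ref{Pvalues} holds because $\gamma(\phi) = \phi$. The second holds because $p \leq \phi/4$ and $t \geq 2$ imply $\phi + t(p - \phi) \leq -\phi/2 \leq -1$.

Let $v$ be as in~\ref{Pmin}, and put $v_t = u + t(v-u)$ and $g_n = \min\{g,n\}$. Since $v_t$ agrees with $u$ at $a$ and $b$, we have by~\eqref{gamma} and~\eqref{subst} that
$$
\int_a^b g(v_t)\gamma(v_t')\, dx \geq \int_a^b g_n(v_t)\, v_t'\, dx = \int_{u(a)}^{u(b)} g_n.
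$$
Let $n \to \infty$, and then integrate against $\rho(t)\,dt$. Fubini's theorem for non-negative functions gives
$$
\int_a^b P(x,v,v')\, dx \geq \int_{u(a)}^{u(b)} g = \int_a^b g(u)\phi\, dx = \int_a^b P(x,u,u')\, dx.
$$

Finally, if $p \leq 2\phi$ and $t \in [2,3]$, then $\gamma(\phi + t(p - \phi)) \leq \gamma(4\phi) = 4\phi$. So
$$
P(x,y,p) \leq 8\phi(x) \int_0^3 g\big(u(x) + t(y - u(x))\big)\, dt \leq 24\, \phi(x)\, Mg(u(x)),
$$
where in the case $y = u(x)$ we use that $g \leq Mg$, by continuity. Call the right-hand side $m(x)$. By~\eqref{subst}, $\int_a^b m = 24\int_{u(a)}^{u(b)} Mg$. This is finite by the maximal theorem, since $g$ is the sum of a constant and a function in $L^2(\mathbb{R})$. Thus~\ref{Pbound} holds.
\end{proof}

\section{Construction of the minimizer}
The derivative of our minimizer is a sum of bump functions around $E$. Fix $c \geq 2$ such that $\omega'(c) \geq 1$.

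\begin{lemma}
\label{minimizer}
There exist a continuous function $\phi \colon \mathbb{R} \to [c,\infty]$ and functions $u_k \in C^{\infty}([a,b])$ such that, with $u(x) = \int_a^x \phi$,
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item $\phi$ is infinite on $E$, smooth off $E$, and equal to $c$ outside a bounded set; \label{phismooth}
\item $\phi$, $\omega(2\phi)$, and $\phi\,\omega'(\phi)^2$ are locally integrable; and \label{phiint}
\item $u_k$ agrees with $u$ at $a$ and $b$, $0 \leq u_k' \leq 2\phi$, and $u_k' \to \phi$ pointwise. \label{uk}
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Theta(p) = p + \omega(2p) + p\,\omega'(p)^2$ is increasing on $[0,\infty)$. Since $E$ is compact and null, there are $r_k \downarrow 0$ such that the open $r_k$-neighbourhood $V_k$ of $E$ satisfies
$$
\Theta(c+k)\,\lambda(V_k) \leq 2^{-k} \quad \text{for all } k \geq 1.
$$
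Choose smooth $\chi_k \colon \mathbb{R} \to [0,1]$ equal to $1$ on $E$ and to $0$ off $V_k$, and put
$$
\phi_k = c + \sum_{j=1}^{k} \chi_j \quad \text{and} \quad \phi = c + \sum_{j=1}^{\infty} \chi_j.
$$
The series is locally finite off $E$, and~\ref{phismooth} follows. Also $\phi$ is continuous at points of $E$, being lower semicontinuous and infinite there. The sets $V_k \setminus V_{k+1}$ cover $V_1 \setminus E$, and $\phi \leq c+k$ on $V_k \setminus V_{k+1}$. Hence $\int_{V_1 \setminus E} \Theta(\phi) \leq \sum_k 2^{-k} = 1$, which gives~\ref{phiint}, since $\phi = c$ off $V_1$.

Let $u_k(x) = \alpha_k \int_a^x \phi_k$, where $\alpha_k = u(b)/\int_a^b \phi_k$. By monotone convergence $\alpha_k \to 1$. After discarding finitely many terms we have $\alpha_k \leq 2$, and~\ref{uk} holds.
\end{proof}

\section{Conclusion}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $\phi$, $u$, and $u_k$ from Lemma~\ref{minimizer}. Then $u$ is a locally absolutely continuous homeomorphism of $\mathbb{R}$, whose inverse is smooth off $u(E)$. Define $g \colon \mathbb{R} \to [0,\infty]$ by
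$$
g(u(x)) = 3\omega'(\phi(x)).
$$
This function is continuous, smooth off $u(E)$, and constant outside a bounded set. It is locally square integrable by~\eqref{subst} and~\ref{phiint}, because $g(u)^2\phi = 9\phi\,\omega'(\phi)^2$. So Lemma~\ref{calibration} applies. With $P$ given by~\eqref{P}, we set
\begin{equation}
\label{L}
L(x,y,p) =
\begin{cases}
\omega(p) + \gamma\Big(P(x,y,p) - \omega'(\phi(x))\big(p + \phi(x)\big)\Big) & x \notin E,\\
\omega(p) & x \in E.
\end{cases}
\end{equation}

Since $\gamma \geq 0$, we have $L \geq \omega$. Since $\gamma$ is convex and non-decreasing, and its argument is convex in $p$, the difference $L - \omega$ is convex in $p$; so $L$ is strictly convex in $p$. By~\ref{Psmooth}, $L$ is smooth where $x \notin E$. If $x \notin E$ and $|p| < \phi(x)/4$, then $P = 0$ by~\ref{Pvalues}, and the argument of $\gamma$ in~\eqref{L} is at most $-3\phi(x)/4 \leq -1$. Thus $L(x,y,p) = \omega(p)$ on the open set $\{(x,y,p) : |p| < \phi(x)/4\}$. This set contains $E \times \mathbb{R}^2$, so $L \in C^{\infty}(\mathbb{R}^3)$.

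We prove the first statement of the theorem. For $x \notin E$, \eqref{gamma} gives
$$
L(x,y,p) \geq \omega(p) + P(x,y,p) - \omega'(\phi(x))\big(p + \phi(x)\big).
$$
Equality holds at $(y,p) = (u(x),\phi(x))$, since there, by~\ref{Pvalues}, the argument of $\gamma$ is $3\phi\,\omega'(\phi) - 2\phi\,\omega'(\phi) \geq 1$. In particular $L(x,u,u') = \omega(\phi) + \phi\,\omega'(\phi)$ and $P(x,u,u') = 3\phi\,\omega'(\phi)$ are integrable on $[a,b]$, by~\ref{phiint}. Now let $v \in \mathrm{AC}(a,b)$ have the same boundary values as $u$. Subtracting the equality for $u$ from the inequality for $v$, we get, almost everywhere,
\begin{multline*}
L(x,v,v') - L(x,u,u') \geq P(x,v,v') - P(x,u,u') \\
+ \big(\omega(v') - \omega(u') - \omega'(u')(v' - u')\big).
\end{multline*}
Integrating and using~\ref{Pmin},
$$
\mathscr{L}(v) - \mathscr{L}(u) \geq \int_a^b \big(\omega(v') - \omega(u') - \omega'(u')(v' - u')\big)\, dx.
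$$
By strict convexity of $\omega$, the last integrand is non-negative, and vanishes only where $v' = u'$. Hence $\mathscr{L}(v) > \mathscr{L}(u)$ unless $v = u$.

The difference quotients of $u$ are averages of the continuous function $\phi \colon \mathbb{R} \to [c,\infty]$, so $u'(x) = \phi(x)$ at every point $x$. The second statement therefore follows from~\ref{phismooth}.

For the third statement, \ref{uk} and dominated convergence show that $u_k' \to u'$ in $L^1(a,b)$, so $u_k \to u$ uniformly. As $L$ is continuous, $L(x,u_k,u_k') \to L(x,u,u')$ at each $x \in [a,b] \setminus E$. At these points, since $0 \leq u_k' \leq 2\phi$, \ref{Pbound} shows that the argument of $\gamma$ in~\eqref{L} is at most $m$, and so
$$
0 \leq L(x,u_k,u_k') \leq \omega(2\phi) + \gamma(m+1) = \omega(2\phi) + m + 1.
$$
This bound is integrable and independent of $k$, so $\mathscr{L}(u_k) \to \mathscr{L}(u)$ by dominated convergence.
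\end{proof}

\begin{remark}
The Lagrangian~\eqref{L} satisfies $L_{pp} \geq \omega''$. Carrying out the construction with $\omega(p) + p^2$ in place of $\omega(p)$ therefore gives Theorem~\ref{main} with $L_{pp} \geq 2$, so that Tonelli's hypothesis $L_{pp} > 0$ can be met even if $\omega''$ has zeros.
\end{remark}

\end{document}
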